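\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cc}{\overline{\chi}}

\title{Strongly Regular Graphs without 4-Cliques\\ and Implications for Clique Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must a large primitive strongly regular graph contain a clique on four vertices? Only seven triangle-free examples are known, and to our knowledge no infinite $K_4$-free family has been found. We construct one. For every power of two $q$, we give an explicit strongly regular graph with parameters $(q^2(q+2),\,q(q+1),\,q,\,q)$ and clique number $3$. The proof carries the template method of Fischer, K\"unnemann, Red\v{z}i\'c and Stie\ss{} from regular to strongly regular graphs.

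Using these graphs as templates, we embed any $n$-vertex graph in a strongly regular graph on $O(n^3)$ vertices while preserving the existence of $k$-cliques for all $k\ge35$. Thus $k$-Clique is W[1]-hard on strongly regular graphs, and on $N$ vertices it needs time $N^{\Omega(k)}$ under the Exponential Time Hypothesis. We also prove that the clique number and the chromatic number of a strongly regular graph are NP-hard to approximate within $N^{1/2-\varepsilon}$. The exponent $1/2$ is optimal for the clique number of graphs with $\lambda=\mu$.
\end{abstract}

\section{Introduction}

A regularity condition can force structure on a graph, or it can leave room for arbitrary behaviour. For cliques, ordinary regularity forces very little. There are many regular triangle-free graphs, and $k$-Clique stays W[1]-hard on regular graphs~\cite{Marx06,Cai08,MS08}. Fischer, K\"unnemann, Red\v{z}i\'c and Stie\ss{}~\cite{FKRS25} strengthened the latter result to a fine-grained equivalence, for $k$-partite graphs and hypergraphs.

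We study the next level of regularity, at which common neighbourhoods are prescribed too. A graph is \emph{strongly regular} with parameters $(N,D,\lambda,\mu)$ if it has $N$ vertices, it is $D$-regular, adjacent vertices have $\lambda$ common neighbours, and distinct non-adjacent vertices have $\mu$ common neighbours. It is \emph{primitive} if both it and its complement are connected. This excludes disjoint unions of cliques and their complements. We ask how small the cliques of such a graph can be (Section~\ref{sec:intro-free}) and how hard they are to find (Section~\ref{sec:intro-hard}).

\subsection{Strongly Regular Graphs with Small Cliques}\label{sec:intro-free}

\subparagraph*{Forbidding a Clique.}
Seven primitive triangle-free strongly regular graphs are known, the largest having $100$ vertices. Whether there are more is a long-standing question; see~\cite{BVM22}. The next case is that of $K_4$-free graphs. The standard infinite families do not help here. Graphs from Latin squares, Steiner systems and generalized quadrangles contain their lines as cliques, and dense families such as the Paley graphs have growing cliques because they are pseudorandom. The general upper bounds on the clique number, due to Delsarte (see~\cite{BVM22}) and to Greaves and Soicher~\cite{GS18}, depend only on the parameters. Our first result settles the $K_4$-free case.

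\begin{theorem}[$K_4$-Free Strongly Regular Graphs]\label{thm:free}
For every $q=2^e$ with $e\ge1$, there is a primitive strongly regular graph with parameters $(q^2(q+2),\,q(q+1),\,q,\,q)$ and clique number $3$.
\end{theorem}

The graph is easy to write down. Let $O=\{0\}\cup\{u\in\F_{q^2}:u^{q+1}=1\}$ and $[z,w]=zw^q+z^qw$. Put $h(0)=1$, and $h(u)=u^2$ for $u\neq0$. The vertex set is $O\times\F_{q^2}$, and
\begin{equation}\label{eq:graph}
(u,x)\sim(v,y)\quad\Longleftrightarrow\quad u\ne v\ \text{ and }\ [u+v,\,x+y]=[h(u),h(v)].
\end{equation}
For $q=2$ this is the Shrikhande graph. Replacing the right-hand side of the equation by $0$ gives the line graph of the classical generalized quadrangle $T_2^*(O)$ (see~\cite{BVM22}). That graph has the same parameters and has cliques of size $q+2$, so no bound in terms of the parameters can prove Theorem~\ref{thm:free}.

\subparagraph*{Earlier Constructions.}
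The graph~\eqref{eq:graph} belongs to a family introduced by Wallis~\cite{Wallis71} and developed by Fon-Der-Flaass~\cite{FDF02}, and its strong regularity follows from their work. Our contribution is the choice of a member without $K_4$. Cameron and Stark~\cite{CS02} used random choices in a construction of this kind to obtain graphs that contain every small induced subgraph. A first-moment calculation with the parameters of Theorem~\ref{thm:free} excludes $K_7$ (Lemma~\ref{lem:random}). We have not seen this observation in print, though it may be known. It cannot exclude $K_4$, since a random choice has $\Theta(q^6)$ copies in expectation. Bishnoi, Ihringer and Pepe~\cite{BIP20} constructed optimally pseudorandom $K_4$-free graphs with the same density $\Theta(N^{-1/3})$ as ours, but those graphs are not strongly regular in general.

\subparagraph*{Templates.}
The idea we take from~\cite{FKRS25} is to define adjacency by linear equations in characteristic two. The left-hand sides alone guarantee regularity. The right-hand sides are then free, and can be chosen so that the equations of an unwanted clique add up to a contradiction.

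In~\cite{FKRS25}, the template has a separate coordinate for each pair of parts, so each contradiction can be arranged independently. Strong regularity leaves no such room. We have one field element per pair of parts, and these $\binom{q+2}{2}$ elements must make $\binom{q+2}{4}$ linear systems inconsistent at once. We proceed in two steps.
\begin{enumerate}
\item Any four points of $O$ satisfy an affine dependency with coefficients $\rho_1,\dots,\rho_4$. Weighting the six equations of a $K_4$ by $\rho_i\rho_j$ cancels their left-hand sides.
\item The weighted right-hand sides add up to the norm of $\sum_i\rho_ih(u_i)$. We choose $h$ so that this element never vanishes.
\end{enumerate}
The weights in the first step are the self-stress of $K_4$ from rigidity theory. Over the reals, Rote, Santos and Streinu~\cite{RSS03} perturbed the rigidity equations so that every such stress has a nonzero sum. The second step is a finite-field counterpart of their perturbation.

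\subsection{Finding Cliques in Strongly Regular Graphs}\label{sec:intro-hard}

The freedom in Wallis's construction allows any $n$-vertex graph to be embedded in a strongly regular graph on $O(n^2)$ vertices~\cite{FDF02}. That embedding does not control the new cliques, so it is not a reduction. The obstacle is a real one: if the clique number of primitive strongly regular graphs tended to infinity with their order, then $k$-Clique would be trivially fixed-parameter tractable on them. A signed product with the graph~\eqref{eq:graph} gives the control we need.

\begin{theorem}[Strong Regularization, Informal]\label{thm:reg-informal}
Every $n$-vertex graph $G$ can be embedded, in polynomial time, in a primitive strongly regular graph $G'$ on $O(n^3)$ vertices. For all $k\ge35$, the graph $G'$ has a $k$-clique if and only if $G$ has one.
\end{theorem}

This yields W[1]-hardness and a lower bound under the Exponential Time Hypothesis that is tight up to a constant in the exponent (Corollary~\ref{cor:w1}). Templates of higher dimension give the following result on approximation. We know of no earlier parameterized hardness or polynomial inapproximability for these problems on strongly regular graphs.

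\begin{theorem}[Approximation, Informal]\label{thm:approx-informal}
On $N$-vertex primitive strongly regular graphs, the clique number and the chromatic number are NP-hard to approximate within $N^{1/2-\varepsilon}$ for every $\varepsilon>0$, and both can be approximated within $O(N^{2/3})$. For the clique number of graphs with $\lambda=\mu$, the same hardness holds and the upper bound is $O(N^{1/2})$.
\end{theorem}

\subsection{Outlook}

Our graphs have $\lambda>0$, and we make no progress on the triangle-free question. Three quantitative gaps also remain. We have not optimized the threshold $35$, and we do not know whether it can be lowered to $4$. An induced embedding needs $\Omega(n^2)$ vertices in the worst case, since strongly regular graphs satisfy $\alpha\omega\le N$, whereas ours uses $O(n^3)$. Finally, the best approximation exponent for all strongly regular graphs lies somewhere between $1/2$ and $2/3$.

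\section{Preliminaries}

We write $\omega(G)$, $\alpha(G)$ and $\chi(G)$ for the clique, independence and chromatic numbers. We write $\cc(G)=\chi(\overline G)$ for the least number of cliques covering $V(G)$, and $C_k(G)$ for the number of $k$-cliques. The Ramsey numbers satisfy $R(a,b)\le\binom{a+b-2}{a-1}$~\cite{ES35}. In particular,
\begin{equation}\label{eq:ramsey}
R(5,4)\le35\qquad\text{and}\qquad R(w+1,t)\le(w+1)^{t-1}.
\end{equation}

The following facts are standard~\cite{BVM22}. A strongly regular graph that is neither complete nor empty is primitive if and only if $0<\mu<D$. Its complement is then also primitive and strongly regular. If a primitive strongly regular graph has least eigenvalue $-m$ with multiplicity $g$, then the bounds of Delsarte, Hoffman and Cvetkovi\'c read
\begin{equation}\label{eq:spectral}
\omega\le1+\frac Dm,\qquad \alpha\le\frac{Nm}{D+m},\qquad \alpha\le g.
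\end{equation}
If $\lambda=\mu$, then $m^2=D-\lambda=D(N-D)/(N-1)$.

Throughout, $q\ge2$ is a power of two and $\F=\F_q$. All fields have characteristic two, so addition and subtraction coincide.

\subsection{Hardness Assumptions}

The $k$-Clique problem is W[1]-hard~\cite{DF95}. Under the Exponential Time Hypothesis (ETH), it has no $f(k)n^{o(k)}$-time algorithm for any computable $f$~\cite{CHKX06}. For approximation we use Zuckerman's derandomization of the theorems of H\aa stad~\cite{Hastad99} and of Feige and Kilian~\cite{FK98}, in gap form.

\begin{theorem}[\cite{Zuckerman07}]\label{thm:zuck}
For every $\delta\in(0,1/2)$, the following problems on $n$-vertex graphs $G$ are NP-hard:
\begin{enumerate}
\item distinguishing $\omega(G)\ge n^{1-\delta}$ from $\omega(G)\le n^\delta$;
\item distinguishing $\cc(G)\le n^\delta$ from $\cc(G)\ge n^{1-\delta}$.
\end{enumerate}
\end{theorem}

\section{Making Graphs Strongly Regular}

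This section proves Theorem~\ref{thm:free} and the following precise form of Theorem~\ref{thm:reg-informal}.

\begin{theorem}\label{thm:reg}
Let $G$ be a graph on $n\ge2$ vertices, and let $q$ be the least power of two with $q\ge n$. There is a graph $G'$ with the following properties.
\begin{enumerate}
\item $G'$ is primitive and strongly regular with parameters $(q^2(q+2),\,q(q+1),\,q,\,q)$.
\item $G$ is an induced subgraph of $G'$.
\item $C_k(G')=q^3\cdot C_k(G)$ for every $k\ge35$.
\item $G'$ can be computed deterministically in time polynomial in $n$.
\end{enumerate}
\end{theorem}

We first set up a signed product that is always strongly regular. We then construct its templates, and finally determine its large cliques. The left-hand sides of our equations are given by a \emph{frame}.

\begin{definition}[Frame]
Let $d\ge2$ and $r=(q^d-1)/(q-1)$. A \emph{frame} of dimension $d$ consists of a set $I$ of size $r+1$ and nonzero linear forms $f_{uv}=f_{vu}\colon\F^d\to\F$, one for each pair of distinct $u,v\in I$. We require that, for each $u$, the $r$ forms $f_{uv}$ are pairwise non-proportional.

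For a function $c\colon\binom I2\to\F$, the graph $X(c)$ has vertex set $I\times\F^d$, and
\[
(u,x)\sim(v,y)\quad\Longleftrightarrow\quad u\ne v\ \text{ and }\ f_{uv}(x+y)=c(u,v).
\]
\end{definition}

We call the independent sets $\{u\}\times\F^d$ the \emph{parts}. A clique has at most one vertex in each part. Its \emph{support} is the set of indices $u$ of the parts that it meets. The next lemma is a special case of Wallis's construction, and we include the short proof.

\begin{lemma}[\cite{Wallis71,FDF02}]\label{lem:wallis}
For every frame and every $c$, the graph $X(c)$ is primitive and strongly regular with
\[
N=(r+1)q^d,\qquad D=rq^{d-1},\qquad \lambda=\mu=(r-1)q^{d-2}.
\]
\end{lemma}

\begin{proof}
A vertex has $q^{d-1}$ neighbours in each of the $r$ other parts.

Consider $(u,x)$ and $(v,y)$ with $u\ne v$. They have no common neighbour in the parts $u$ and $v$. In any other part $w$, a common neighbour is a solution of two equations with the linearly independent left-hand sides $f_{uw}$ and $f_{vw}$. There are $q^{d-2}$ solutions, giving $(r-1)q^{d-2}$ common neighbours in total.

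Now consider $(u,x)$ and $(u,y)$ with $x\ne y$. They have $q^{d-1}$ common neighbours in a part $w\neq u$ if $f_{uw}(x+y)=0$, and none otherwise. The forms $f_{uw}$ represent each of the $r$ proportionality classes of nonzero forms exactly once. Hence $(q^{d-1}-1)/(q-1)=(r-1)/q$ of them vanish at $x+y$, and the total is again $(r-1)q^{d-2}$. Primitivity follows from $0<\mu<D$.
\end{proof}

The next two definitions adapt those of~\cite{FKRS25}. One difference is that the parts of our template are indexed by the vertices of the input graph.

\begin{definition}[Template]
A \emph{$t$-template} for a frame is a function $\tau\colon\binom I2\to\F$ such that $X(\tau)$ contains no $K_t$.
\end{definition}

\begin{definition}[Signed Product]
Let $G$ be a graph with vertex set $I$, and let $\tau$ be a template. Their \emph{signed product} is $G\otimes\tau=X(c)$, where
\[
c(u,v)=\begin{cases}0&\text{if }uv\in E(G),\\ \tau(u,v)&\text{if }uv\notin E(G).\end{cases}
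\]
\end{definition}

The product is strongly regular by Lemma~\ref{lem:wallis}. Its cliques obey two simple rules.

\begin{lemma}\label{lem:product}
Let $\tau$ be a $t$-template and let $G'=G\otimes\tau$.
\begin{enumerate}
\item If $A$ is a clique of $G$ and $x\in\F^d$, then $A\times\{x\}$ is a clique of $G'$.
\item If $S$ is the support of a clique of $G'$, then $\alpha(G[S])<t$. Consequently $|S|<(\omega(G[S])+1)^{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from $f_{uv}(x+x)=0$. For the second, note that $G'$ and $X(\tau)$ agree on the parts indexed by any independent set of $G$. An independent set of size $t$ in $G[S]$ would therefore give a $K_t$ in $X(\tau)$. The bound on $|S|$ follows from~\eqref{eq:ramsey}.
\end{proof}

\subsection{Constructing a 4-Template}\label{sec:template}

Let $\K=\F_{q^2}$, viewed as a plane over $\F$, and write $\bar z=z^q$. The map
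\[
[z,w]=z\bar w+\bar zw
\]
takes values in $\F$, is $\F$-bilinear and symmetric, and satisfies $[z,z]=0$. For $z\ne0$, we have $[z,w]=0$ if and only if $w\in\F z$. Let
\[
U=\{u\in\K:u\bar u=1\},\qquad O=U\cup\{0\}.
\]
Then $|O|=q+2$, and $\bar u=u^{-1}$ for $u\in U$. It is classical that $O$ is a hyperoval.

\begin{observation}\label{obs:oval}
No affine $\F$-line in $\K$ contains three points of $O$.
\end{observation}

\begin{proof}
A line has the form $\{z:[z,y]=\beta\}$ with $y\ne0$ and $\beta\in\F$. Its points in $U$ are roots of $\bar yu^2+\beta u+y$, so there are at most two. If the line contains $0$, then $\beta=0$. In that case there is at most one root, because squaring is injective.
\end{proof}

For fixed $u\in O$, the vectors $u+v$ with $v\in O\setminus\{u\}$ are therefore pairwise linearly independent. Hence
\[
I=O,\qquad f_{uv}(x)=[u+v,\,x]
\]
is a frame of dimension $2$. We use this frame for the rest of the section. Define $h\colon O\to U$ by $h(0)=1$ and $h(u)=u^2$ for $u\in U$, and set
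\[
\tau(u,v)=[h(u),h(v)].
\]
Then $X(\tau)$ is the graph~\eqref{eq:graph}.

\begin{lemma}\label{lem:template}
The function $\tau$ is a $4$-template.
\end{lemma}

Before proving this, we show that $h$ breaks every affine dependency among four points of $O$.

\begin{lemma}\label{lem:lift}
Let $u_1,\dots,u_4\in O$ be distinct, and let $\rho_1,\dots,\rho_4\in\F$ satisfy
\[
\sum_i\rho_i=0,\qquad \sum_i\rho_iu_i=0,\qquad \sum_i\rho_ih(u_i)=0.
\]
Then $\rho_1=\dots=\rho_4=0$.
\end{lemma}

\begin{proof}
\emph{Case 1: all $u_i$ lie in $U$.} The hypotheses say that $\sum_i\rho_iu_i^j=0$ for $j=0,1,2$. Conjugating the equation for $j=1$ gives the same equation for $j=-1$. The matrix $(u_i^j)$ with $-1\le j\le2$ is a Vandermonde matrix up to nonzero scalings. Hence all $\rho_i$ vanish.

\emph{Case 2: one point is $0$, say $u_4=0$.} Put $s_j=\sum_{i=1}^3\rho_iu_i^j$. The hypotheses become $s_0=\rho_4$, $s_1=0$ and $s_2=\rho_4$. Together with their conjugates, they give
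\[
s_{-1}=s_1=0,\qquad s_{-2}=s_0=s_2=\rho_4.
\]
If $\rho_4=0$, then $s_{-1}=s_0=s_1=0$, and the Vandermonde argument gives $\rho_1=\rho_2=\rho_3=0$.

Suppose that $\rho_4\ne0$, and write
\[
P(z)=(z+u_1)(z+u_2)(z+u_3)=z^3+e_1z^2+e_2z+e_3.
\]
Since $\sum_{i=1}^3\rho_iu_i^jP(u_i)=0$, we have $s_{j+3}+e_1s_{j+2}+e_2s_{j+1}+e_3s_j=0$ for every integer $j$. For $j=-2$ and $j=-1$, this reads
\[
(e_1+e_3)\rho_4=0\qquad\text{and}\qquad(1+e_2)\rho_4=0.
\]
Thus $e_3=e_1$ and $e_2=1$, and so
\[
P(z)=z^3+e_1z^2+z+e_1=(z+e_1)(z+1)^2.
\]
This polynomial has a repeated root, although $u_1,u_2,u_3$ are distinct. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:template}]
Suppose that $(u_1,x_1),\dots,(u_4,x_4)$ form a clique in $X(\tau)$, and write $h_i=h(u_i)$. The points $u_i$ are distinct, and
\begin{equation}\label{eq:six}
[u_i+u_j,\,x_i+x_j]=[h_i,h_j]\qquad(1\le i<j\le4).
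\end{equation}
Four points in a plane are affinely dependent. Hence there are $\rho_1,\dots,\rho_4\in\F$, not all zero, with $\sum_i\rho_i=0$ and $\sum_i\rho_iu_i=0$. We multiply~\eqref{eq:six} by $\rho_i\rho_j$ and sum over all six pairs.

On the left, collecting the terms that contain each $x_i$ gives
\[
\sum_{i<j}\rho_i\rho_j[u_i+u_j,\,x_i+x_j]
=\sum_i\rho_i\Big[\sum_j\rho_j(u_i+u_j),\,x_i\Big]=0.
\]
Here the term $j=i$ contributes nothing, and the inner sum equals $u_i\sum_j\rho_j+\sum_j\rho_ju_j=0$.

For the right-hand side, let $H=\sum_i\rho_ih_i$. Since $h_i\bar h_i=1$ and $\sum_i\rho_i^2=(\sum_i\rho_i)^2=0$, we have
\[
H\bar H=\sum_i\rho_i^2+\sum_{i<j}\rho_i\rho_j[h_i,h_j]=\sum_{i<j}\rho_i\rho_j[h_i,h_j].
\]
Thus $H\bar H=0$, so $H=0$. Lemma~\ref{lem:lift} now says that all $\rho_i$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Lemma~\ref{lem:wallis} with $d=2$ and $r=q+1$ shows that $X(\tau)$ is primitive and has the stated parameters. It contains triangles because $\lambda=q>0$, and it contains no $K_4$ by Lemma~\ref{lem:template}.
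\end{proof}

\subsection{Preserving Large Cliques}

Let $G$ and $q$ be as in Theorem~\ref{thm:reg}. Identify $V(G)$ with a subset of $U$, and add the remaining points of $O$ as isolated vertices. We keep the name $G$ for the padded graph. In particular, $0$ is isolated in $G$. Let $G'=G\otimes\tau=X(c)$.

For distinct $u,v\in U$, the points $0,u,v$ are not collinear, and therefore
\begin{equation}\label{eq:nonzero}
\tau(u,v)=[u^2,v^2]=[u,v]^2\ne0.
\end{equation}
We first describe the cliques of $G'$ that lie over a clique of $G$.

\begin{lemma}\label{lem:rigid}
Let $A$ be a clique of $G$ with $|A|\ge2$. The cliques of $G'$ with support $A$ are exactly the $q^3$ distinct sets $\{(u,a+bu):u\in A\}$ with $a\in\K$ and $b\in\F$.
\end{lemma}

\begin{proof}
Each such set is a clique, because $[u+v,\,b(u+v)]=0$. Any two of its vertices determine $a$ and $b$.

Conversely, let $\{(u,x_u):u\in A\}$ be a clique, and fix distinct $u_1,u_2\in A$. Since $[u_1+u_2,\,x_{u_1}+x_{u_2}]=0$, we have $x_{u_1}+x_{u_2}=b(u_1+u_2)$ for some $b\in\F$. Hence there is $a\in\K$ with $x_{u_i}=a+bu_i$ for $i=1,2$. For any other $u\in A$, put $y=x_u+a+bu$. Then
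\[
[u+u_i,\,y]=[u+u_i,\,x_u+x_{u_i}]+[u+u_i,\,b(u+u_i)]=0\qquad(i=1,2).
\]
The vectors $u+u_1$ and $u+u_2$ are linearly independent by Observation~\ref{obs:oval}, so $y=0$.
\end{proof}

\begin{lemma}\label{lem:large}
The support of every clique of $G'$ with at least $35$ vertices is a clique of $G$.
\end{lemma}

\begin{proof}
Let $\{(u,x_u):u\in S\}$ be a clique with $|S|\ge35$. By Lemma~\ref{lem:product}, the graph $G[S]$ has no independent set of size $4$. By~\eqref{eq:ramsey}, it therefore has a maximal clique $A$ with $|A|\ge5$. Note that $A\subseteq U$. By Lemma~\ref{lem:rigid}, we can write $x_u=a+bu$ for all $u\in A$.

Suppose that there is some $v\in S\setminus A$, and put $y=x_v+a+bv$. For every $u\in A$,
\begin{equation}\label{eq:affine}
c(u,v)=[u+v,\,x_u+x_v]=[u+v,\,y].
\end{equation}
If $u\in A$ is not adjacent to $v$ in $G$, then $[u^2,h(v)]=[u+v,y]$. Multiplying by $u^2$ and using $\bar u=u^{-1}$ shows that $u$ is a root of
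\[
Q(z)=\overline{h(v)}\,z^4+\bar y\,z^3+[v,y]\,z^2+y\,z+h(v).
\]
This polynomial has degree $4$, since $h(v)\ne0$. We distinguish two cases.

\emph{Case 1: $v=0$.} The vertex $v$ is isolated in $G$, so all elements of $A$ are roots of $Q$. Hence $|A|\le4$.

\emph{Case 2: $v\in U$.} Since $[v^2,h(v)]=0=[v+v,y]$, the element $v$ is itself a root of $Q$. Thus $v$ has at most three non-neighbours in $A$. By the maximality of $A$, it has at least one. For such a non-neighbour $u$, equations~\eqref{eq:nonzero} and~\eqref{eq:affine} give $[u+v,y]\ne0$, so $y\ne0$. By~\eqref{eq:affine}, every neighbour of $v$ in $A$ lies on the line $v+\F y$. By Observation~\ref{obs:oval}, there is at most one such neighbour. Again $|A|\le4$.

Both cases contradict $|A|\ge5$. Hence $S=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Property~1 is Lemma~\ref{lem:wallis}. By~\eqref{eq:nonzero}, the vertices $(u,0)$ and $(v,0)$ with $u,v\in U$ are adjacent exactly when $uv\in E(G)$. This gives Property~2. Property~3 follows from Lemmas~\ref{lem:rigid} and~\ref{lem:large}, as padding with isolated vertices does not change $C_k(G)$. For Property~4, note that $q<2n$, so the field $\K$ can be built in polynomial time. Each adjacency is then decided by a constant number of field operations.
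\end{proof}

\begin{corollary}\label{cor:w1}
On $N$-vertex primitive strongly regular graphs, $k$-Clique is W[1]-hard. Under ETH, it has no $f(k)N^{o(k)}$-time algorithm for any computable $f$.
\end{corollary}

\begin{proof}
Given an instance $(G,k)$, add $35$ universal vertices and apply Theorem~\ref{thm:reg}. The resulting graph has $N=O(n^3)$ vertices. It has a $(k+35)$-clique if and only if $G$ has a $k$-clique.
\end{proof}

\section{Approximating the Clique Number}

We now prove the statements about cliques in Theorem~\ref{thm:approx-informal}.

\begin{theorem}[Hardness]\label{thm:hard}
For every $\varepsilon\in(0,1/2)$, it is NP-hard to approximate the clique number of an $N$-vertex primitive strongly regular graph with $\lambda=\mu$ within a factor of $N^{1/2-\varepsilon}$.
\end{theorem}

\begin{theorem}[Algorithms]\label{thm:alg}
On $N$-vertex primitive strongly regular graphs, $\omega$ and $\cc$ can be approximated in polynomial time within a factor of $2N^{2/3}$. If $\lambda=\mu$, the factor improves to $1+\sqrt N/2$.
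\end{theorem}

\subsection{Hardness Construction}

A frame of dimension $d$ has about $N^{(d-1)/(2d-1)}$ parts, so a large constant $d$ brings the blow-up close to quadratic. Here it is enough for the template to have bounded clique number.

\begin{lemma}\label{lem:random}
Fix $d\ge2$ and let $t=4d-1$. A frame of dimension $d$ and a $t$-template for it can be computed deterministically in time polynomial in $q$.
\end{lemma}

\begin{proof}
The number $r=1+q+\dots+q^{d-1}$ is odd, so $K_{r+1}$ has a proper edge colouring with $r$ colours. Explicitly, on $\mathbb Z_r\cup\{\infty\}$, give $\{i,j\}$ the colour $i+j$ and give $\{i,\infty\}$ the colour $2i$. Assigning pairwise non-proportional forms to the colours yields a frame. It satisfies $N=(r+1)q^d\le2q^{2d-1}$.

Choose the values of $\tau$ independently and uniformly from $\F$. A set of $t$ vertices in distinct parts is a clique with probability $q^{-\binom t2}=q^{-t(2d-1)}$. No other set of $t$ vertices is a clique. The expected number of $t$-cliques is therefore at most
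\[
\frac{N^t}{t!}\,q^{-t(2d-1)}\le\frac{2^t}{t!}<1.
\]
Now fix the values of $\tau$ one at a time, never increasing the conditional expectation. Each conditional expectation is a sum of at most $N^t$ explicit terms, so this takes polynomial time. At the end, the number of $t$-cliques is an integer smaller than $1$.
\end{proof}

\begin{construction}\label{con:gap}
Given $\varepsilon\in(0,1/2)$, fix $d$ with $\frac{d-1}{2d-1}>\frac12-\frac\varepsilon2$. Put $t=4d-1$ and $\delta=\frac{\varepsilon}{2(t+1)}$.

Given an $n$-vertex graph $G$, let $q$ be the least power of two with $r+1\ge n$. Then $r+1=\Theta(n)$, where all implicit constants may depend on $d$. Replace each vertex of $G$ by a nonempty clique of size $O(1)$, and join two such cliques completely when the original vertices are adjacent. Choose the sizes so that the resulting graph $\widehat G$ has exactly $r+1$ vertices. Output $G'=\widehat G\otimes\tau$, with $\tau$ from Lemma~\ref{lem:random}.
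\end{construction}

The graph $\widehat G$ contains $G$ as an induced subgraph, and it satisfies $\omega(\widehat G)=O(\omega(G))$ and $\cc(\widehat G)=\cc(G)$. The output is primitive and strongly regular with $\lambda=\mu$, and it has $N=\Theta(n^{(2d-1)/(d-1)})$ vertices. By the choice of $d$ and $\delta$,
\begin{equation}\label{eq:gap}
n^{1-\delta(t+1)}=n^{1-\varepsilon/2}=\Omega\big(N^{(1-\varepsilon/2)(1/2-\varepsilon/2)}\big)=\Omega\big(N^{1/2-3\varepsilon/4}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Construction~\ref{con:gap} to the first problem of Theorem~\ref{thm:zuck}, and use Lemma~\ref{lem:product}. If $\omega(G)\ge n^{1-\delta}$, then $\omega(G')\ge n^{1-\delta}$. If $\omega(G)\le n^\delta$, then
\[
\omega(G')<(\omega(\widehat G)+1)^{t-1}=O(n^{\delta t}).
\]
The ratio of the two bounds is $\Omega(n^{1-\delta(t+1)})$. By~\eqref{eq:gap}, it exceeds $N^{1/2-\varepsilon}$ for large $n$.
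\end{proof}

\subsection{Algorithmic Results}

The algorithm is greedy colouring, and its guarantee follows from the classical bounds~\eqref{eq:spectral}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $X$ be the input graph, and let $D'$ be the degree of $\overline X$. Greedily colouring $\overline X$ covers $X$ with at most $D'+1$ cliques, one of which has at least $N/(D'+1)$ vertices. If $\omega(X)\le B$, then $\cc(X)\ge N/B$. Both outputs are then within a factor of $(D'+1)B/N$ of the optimum.

Let $-m'$ be the least eigenvalue of $\overline X$, with multiplicity $g'$. The squares of the eigenvalues of $\overline X$ sum to $ND'$, so $g'm'^2\le ND'$. The last two bounds in~\eqref{eq:spectral} give
\[
\omega(X)^3=\alpha(\overline X)^3\le\Big(\frac{Nm'}{D'}\Big)^2g'\le\frac{N^3}{D'}.
\]
The approximation factor is therefore at most $(D'+1)/D'^{1/3}\le2N^{2/3}$.

If $X$ has $\lambda=\mu$, we use $B=1+D/m$ instead. Since $D'+1=N-D$ and $m^2=D(N-D)/(N-1)$, the factor is
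\[
\frac{N-D}{N}\Big(1+\frac Dm\Big)\le1+\frac{\sqrt{D(N-D)(N-1)}}{N}\le1+\frac{\sqrt N}{2}.\qedhere
\]
\end{proof}

\section{Further Application: Colouring Strongly Regular Graphs}

Every clique of the input lifts to $q^d$ disjoint cliques of the signed product, and these cover all parts over it. The same reduction therefore applies to clique covers. Together with Theorem~\ref{thm:alg}, the next result completes the proof of Theorem~\ref{thm:approx-informal}.

\begin{theorem}
For every $\varepsilon\in(0,1/2)$, it is NP-hard to approximate the chromatic number of an $N$-vertex primitive strongly regular graph within a factor of $N^{1/2-\varepsilon}$.
\end{theorem}

\begin{proof}
The class is closed under complementation, so it suffices to prove the statement for $\cc$. Apply Construction~\ref{con:gap} to the second problem of Theorem~\ref{thm:zuck}.

Suppose that $\cc(G)\le n^\delta$. Take a smallest clique cover of $\widehat G$. The cliques $A\times\{x\}$, with $A$ in this cover and $x\in\F^d$, cover $G'$. Hence $\cc(G')\le q^dn^\delta$.

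Suppose instead that $\cc(G)\ge n^{1-\delta}$. Repeatedly delete from $G$ a clique with more than $2n^\delta$ vertices, until none is left. There are at most $n^{1-\delta}/2$ deletions. The remaining vertex set $J$ therefore satisfies
\[
|J|\ge\cc(G[J])\ge n^{1-\delta}/2\qquad\text{and}\qquad\omega(G[J])\le2n^\delta.
\]
Regard $J$ as a subset of $V(\widehat G)$. By Lemma~\ref{lem:product}, every clique of $G'$ inside $J\times\F^d$ has fewer than $(2n^\delta+1)^{t-1}$ vertices. Consequently
\[
\cc(G')\ge\frac{|J|\,q^d}{(2n^\delta+1)^{t-1}}=\Omega\big(q^dn^{1-\delta t}\big).
\]
The ratio of the two bounds is again $\Omega(n^{1-\delta(t+1)})$, and~\eqref{eq:gap} finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BIP20}
A.~Bishnoi, F.~Ihringer and V.~Pepe.
A construction for clique-free pseudorandom graphs.
\emph{Combinatorica}, 40:307--314, 2020.

\bibitem{BVM22}
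A.~E. Brouwer and H.~Van Maldeghem.
\emph{Strongly Regular Graphs}.
Cambridge University Press, 2022.

\bibitem{Cai08}
L.~Cai.
Parameterized complexity of cardinality constrained optimization problems.
\emph{Comput. J.}, 51(1):102--121, 2008.

\bibitem{CS02}
P.~J. Cameron and D.~Stark.
A prolific construction of strongly regular graphs with the $n$-e.c.\ property.
\emph{Electron. J. Combin.}, 9:R31, 2002.

\bibitem{CHKX06}
J.~Chen, X.~Huang, I.~A. Kanj and G.~Xia.
Strong computational lower bounds via parameterized complexity.
\emph{J. Comput. Syst. Sci.}, 72(8):1346--1367, 2006.

\bibitem{DF95}
R.~G. Downey and M.~R. Fellows.
Fixed-parameter tractability and completeness II: On completeness for W[1].
\emph{Theor. Comput. Sci.}, 141:109--131, 1995.

\bibitem{ES35}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{FK98}
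U.~Feige and J.~Kilian.
Zero knowledge and the chromatic number.
\emph{J. Comput. Syst. Sci.}, 57(2):187--199, 1998.

\bibitem{FKRS25}
N.~Fischer, M.~K\"unnemann, M.~Red\v{z}i\'c and J.~Stie\ss.
The role of regularity in (hyper-)clique detection and implications for optimizing Boolean CSPs.
In \emph{Proc. ICALP 2025}, LIPIcs 334, 2025.

\bibitem{FDF02}
D.~G. Fon-Der-Flaass.
New prolific constructions of strongly regular graphs.
\emph{Adv. Geom.}, 2:301--306, 2002.

\bibitem{GS18}
G.~R.~W. Greaves and L.~H. Soicher.
On the clique number of a strongly regular graph.
\emph{Electron. J. Combin.}, 25(4):P4.15, 2018.

\bibitem{Hastad99}
J.~H\aa stad.
Clique is hard to approximate within $n^{1-\varepsilon}$.
\emph{Acta Math.}, 182:105--142, 1999.

\bibitem{Marx06}
D.~Marx.
Parameterized graph separation problems.
\emph{Theor. Comput. Sci.}, 351(3):394--406, 2006.

\bibitem{MS08}
L.~Mathieson and S.~Szeider.
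The parameterized complexity of regular subgraph problems and generalizations.
In \emph{Proc. CATS 2008}, pages 79--86, 2008.

\bibitem{RSS03}
G.~Rote, F.~Santos and I.~Streinu.
Expansive motions and the polytope of pointed pseudo-triangulations.
In \emph{Discrete and Computational Geometry: The Goodman--Pollack Festschrift}, pages 699--736. Springer, 2003.

\bibitem{Wallis71}
W.~D. Wallis.
Construction of strongly regular graphs using affine designs.
\emph{Bull. Austral. Math. Soc.}, 4:41--49, 1971.

\bibitem{Zuckerman07}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
\emph{Theory Comput.}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
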